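\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\Re{{\rm Re\,}}
\def\Im{{\rm Im\,}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{preremark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We halve the constant in Berndtsson's inequality between Bergman kernels defined by symmetric convex weights in $\C^n$, and we prove the inequality without symmetry, with a constant that is still smaller than the original one. For a version with arbitrarily many rotated weights we find the optimal constants. We also improve the known lower bound for the Bergman kernel of a tube over a general convex body.
\end{abstract}

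\title[Comparison of Bergman kernels for convex weights]
{Comparison of Bergman kernels for convex weights, with and without symmetry.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $\psi$ be a convex function on $\C^n$ with values in $\R\cup\{+\infty\}$. We write $A^2(e^{-\psi})$ for the space of functions that are holomorphic in the interior of $\{\psi<\infty\}$ and satisfy $\|f\|^2:=\int|f|^2e^{-\psi}d\lambda<\infty$. Its diagonal Bergman kernel is
$$
B_\psi(z)=\sup\{|f(z)|^2;\ f\in A^2(e^{-\psi}),\ \|f\|\leq1\}.
$$
All our convex functions are assumed to be finite near the origin, and we call them symmetric if they are even. A function on $\R^n$ is also viewed as a function of $z=x+iy$ that depends only on $x$.

Given convex functions $\phi_1,\phi_2$ on $\R^n$, let $B$ be the Bergman kernel for the weight $\phi_1(x)+\phi_2(x)$, and $B'$ the one for $\phi_1(x)+\phi_2(y)$. Berndtsson, \cite{B2}, proved that if $\phi_1$ and $\phi_2$ are symmetric, then $B'(0)\leq C^nB(0)$ with
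$$
C=e^{4G/\pi}=3.2099\ldots,
$$
where $G=-\int_0^1\log s\,(1+s^2)^{-1}ds$ is Catalan's constant. Our main result is the following.

\begin{thm}\label{main}
For all convex functions $\phi_1$ and $\phi_2$ on $\R^n$,
$$
B'(0)\leq C_g^n\,B(0),\qquad C_g=\frac32+\sqrt2=2.9142\ldots
$$
If $\phi_1$ and $\phi_2$ are symmetric, then
$$
B'(0)\leq C_s^n\,B(0),\qquad C_s=\frac12e^{4G/\pi}=1.6049\ldots
$$
\end{thm}

Smaller constants than $e^{4G/\pi}$ are given in \cite{B2} when $\phi_1=\phi_2$ is homogeneous. For order 2 the constant is 2. For order 1 it is given by an integral formula whose value, reported there as $1.604$, is exactly $C_s$. Thus the best constant of \cite{B2} needs neither homogeneity nor equality of the two weights.

One may think of $B'$ as obtained from $B$ by turning one of the weights through a right angle. If we allow any number of weights and arbitrary angles, we can determine the best constants.

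\begin{thm}\label{many}
Let $\phi_1,\dots,\phi_m$ be convex functions on $\R^n$, let $\alpha_1,\dots,\alpha_m\in\R$, and put
\be\label{weights}
\Phi(z)=\sum_j\phi_j(\Re z),\qquad \Psi(z)=\sum_j\phi_j(\Re(e^{i\alpha_j}z)).
\ee
Then $B_\Psi(0)\leq4^nB_\Phi(0)$. If all the $\phi_j$ are symmetric, then $B_\Psi(0)\leq(16/\pi^2)^nB_\Phi(0)$. In no dimension can $4$ or $16/\pi^2$ be replaced by a smaller number independent of $m$.
\end{thm}

The use of such inequalities is that $B_\Psi$ is easy to bound from below, by testing with $f=1$. With two weights this gives the next corollary. In the general case the best angle turns out to be $\pi/3$ rather than $\pi/2$.

\begin{cor}\label{volume}
For all convex $\phi_1,\phi_2$ and every $a\in\R^n$ near which both are finite,
$$
B(a)\geq\Big(\frac{2}{3\sqrt3}\Big)^n\Big(\int e^{-\phi_1}\int e^{-\phi_2}\Big)^{-1}.
$$
If $\phi_1,\phi_2$ are symmetric and $a=0$, then $2/(3\sqrt3)$ may be replaced by $1/C_s$.
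\end{cor}

Estimates of this type originate in Nazarov's proof, \cite{Nazarov}, of the Bourgain--Milman theorem, \cite{BM}. There the weights are the indicator $I_K$ of a convex body $K$ (zero on $K$, infinite outside), so that $B$ is the Bergman kernel of the tube over $K$. Nazarov showed that $|K|^2B(0)\geq(\pi^2/16)^n$ for symmetric $K$, and B\l ocki, \cite{Blocki}, gave another proof using the pluricomplex Green function. For general $K$, Mastrantonis and Rubinstein, \cite{MR1}, following a suggestion of Nazarov, obtained the bound $4^{-n}$ at the barycenter. The constants of Theorem \ref{many} are therefore familiar from the case of indicators, where the theorem is essentially contained in these papers. Corollary \ref{volume} raises $1/4$ to $0.3849\ldots$. The Mahler conjectures themselves have recently been settled in the preprints \cite{O1}, \cite{O2}, but the corresponding sharp bounds for Bergman kernels are, as far as we know, still open for $n\geq3$.

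As in \cite{B2}, we join the two weights by a plurisubharmonic family and apply the theorem on variation of Bergman kernels from \cite{B1}. We add two things. First, we use the perspective $\tau\phi(x/\tau)$ of each weight, with $\tau$ a harmonic function of the parameter, much as exponents vary harmonically in complex interpolation of families of spaces, \cite{CCRSW}. The boundary weights then become rescalings of linear combinations of the $\phi_j$. Second, we observe that for weights that depend only on $x$, the logarithm of the Bergman kernel is a concave function of the weight. This lets us average the coefficients at no cost.

Section 2 contains the proofs of the inequalities, except for the concavity, which is proved in section 3. In section 4 we bound the constants from below. In particular we answer a question from \cite{B2}: the exponential factor cannot be omitted, even for weights that are homogeneous of order 2. The last section treats convex bodies.

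We have not found the optimal constants in Theorem \ref{main}. We show that they lie in the intervals $[2,\,2.915]$ and $[1.393,\,1.605]$ respectively. We expect the values given by the orthant and the cube to be the true ones, and we prove this when the Bergman kernel is replaced by the reciprocal volume of the Kobayashi indicatrix (Proposition \ref{kob}).

\section{A general estimate for rotated weights}

Let $\D$ be the unit disc and $d\sigma=d\theta/2\pi$. All the inequalities in the introduction come from the next theorem.

\begin{thm}\label{master}
Let $\Phi$ and $\Psi$ be as in \eqref{weights}. Put $k(\theta)=1+\cos\theta$; if all the $\phi_j$ are symmetric we may instead put $k(\theta)=|\cos\theta|$. Let $N$ be a positive continuous function on the circle such that
\be\label{mass}
\int\frac{2k(\theta-\alpha_j)}{N(\theta)}\,d\sigma=1,\qquad j=1,\dots,m.
\ee
Then
$$
\log B_\Psi(0)\leq\log B_\Phi(0)+2n\int\log N\,d\sigma.
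$$
\end{thm}

We need two facts. The first is Theorem 1.1 of \cite{B1}: if $\Omega$ is a pseudoconvex domain in $\C_\zeta\times\C^n_z$ and $\psi$ is plurisubharmonic in $\Omega$, then the logarithm of the diagonal Bergman kernel of the slice $\Omega_\zeta$, with weight $e^{-\psi(\zeta,\cdot)}$, is plurisubharmonic in $(\zeta,z)$ or identically $-\infty$. The second is that
\be\label{F}
F(\tau):=\log B_{\tau_1\phi_1+\dots+\tau_m\phi_m}(0)
\ee
is a concave function from $(0,\infty)^m$ to $[-\infty,\infty)$. This is Proposition \ref{concave} below.

\begin{proof}[Proof of Theorem \ref{master}]
Let $U_j$ be the interior of the set where $\phi_j$ is finite. Without changing any Bergman space we may assume that $\phi_j=+\infty$ outside $U_j$. Note that $\phi_j$ is continuous in $U_j$.

We start by constructing the family of weights. According to the choice of $k$, put
$$
a_j(\zeta)=e^{i\alpha_j}+2\zeta+e^{-i\alpha_j}\zeta^2
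\qquad\text{or}\qquad
a_j(\zeta)=e^{i\alpha_j}+e^{-i\alpha_j}\zeta^2 .
$$
At $\zeta=e^{i\theta}$ these polynomials equal $2\zeta(1+\cos(\theta-\alpha_j))$ and $2\zeta\cos(\theta-\alpha_j)$ respectively. Let $\tau_j$ be the Poisson integral of $2k(\theta-\alpha_j)/N(\theta)$. It is continuous on $\overline\D$, and all the $\tau_j$ are positive on $\overline\D\setminus E$, where $E$ is a finite subset of the circle. By \eqref{mass}, $\tau_j(0)=1$. On the circle we have
\be\label{boundary}
a_j(\zeta)=\pm\,\zeta N(\theta)\,\tau_j(\zeta),\qquad\zeta=e^{i\theta},
\ee
where the minus sign occurs only for the second choice of $k$. Since $|a_j|$ is subharmonic, it follows that
\be\label{ratio}
|a_j|\leq M\tau_j\quad\text{on }\overline\D,\qquad M:=\max N.
\ee
For $\zeta\in\overline\D\setminus E$ define
$$
\psi_\zeta(z)=\sum_j\tau_j(\zeta)\,\phi_j\Big(\frac{\Re(a_j(\zeta)z)}{\tau_j(\zeta)}\Big),
\qquad\Omega_\zeta=\{\psi_\zeta<\infty\},
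\qquad b(\zeta)=\log B_{\psi_\zeta}(0).
$$
Each $\Omega_\zeta$ is an open convex neighbourhood of the origin, and $\psi_0=\Psi$.

We claim that $b$ is subharmonic in $\D$, or identically $-\infty$. The function $(s,x)\mapsto s\phi_j(x/s)$ is convex on the open convex cone $\Gamma_j=\{s>0,\ x/s\in U_j\}$, so it defines a plurisubharmonic function on the convex domain $\Gamma_j+i\R^{n+1}$. Write $\tau_j=\Re h_j$ with $h_j$ holomorphic in $\D$. The $j$th term of $\psi_\zeta(z)$ is the pullback of this function under the holomorphic map
$$
(\zeta,z)\mapsto(h_j(\zeta),a_j(\zeta)z).
$$
The set $\Omega=\{(\zeta,z);\ \zeta\in\D,\ z\in\Omega_\zeta\}$ is the intersection of the preimages of the domains $\Gamma_j+i\R^{n+1}$ in $\D\times\C^n$, and it is connected. Hence $\Omega$ is a pseudoconvex domain and $\psi_\zeta(z)$ is plurisubharmonic in it. The claim now follows from \cite{B1}.

Next we control $b$ near the circle. By \eqref{ratio} there are $r>0$ and $A$ such that $\psi_\zeta(z)\leq A$ for $|z|\leq r$ and all $\zeta\in\overline\D\setminus E$. The mean value inequality then shows that $b$ is bounded from above. Moreover, if $\zeta_0$ is a point of the circle outside $E$, then
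\be\label{usc}
\limsup_{\zeta\to\zeta_0}b(\zeta)\leq b(\zeta_0).
\ee
To see this, take $\zeta_\nu\to\zeta_0$ along which $b$ tends to the upper limit, which we may assume to be finite. Choose $f_\nu$ of norm 1 in $A^2(e^{-\psi_{\zeta_\nu}})$ with $\log|f_\nu(0)|^2=b(\zeta_\nu)$. Any compact subset of $\Omega_{\zeta_0}$ lies in $\Omega_{\zeta_\nu}$ for large $\nu$, and on it $\psi_{\zeta_\nu}\to\psi_{\zeta_0}$ uniformly. So a subsequence of $f_\nu$ converges locally uniformly in $\Omega_{\zeta_0}$. By Fatou's lemma the limit has norm at most 1 in $A^2(e^{-\psi_{\zeta_0}})$, which proves \eqref{usc}.

Apply the mean value inequality for $b$ on circles whose radii tend to 1. By the upper bound for $b$, Fatou's lemma and \eqref{usc},
\be\label{mean}
\log B_\Psi(0)=b(0)\leq\int b(e^{i\theta})\,d\sigma.
\ee

It remains to compute the boundary values. For $\zeta=e^{i\theta}\notin E$, formula \eqref{boundary} gives
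$$
\psi_\zeta(z)=\sum_j\tau_j(\zeta)\,\phi_j\big(\Re(N(\theta)\zeta z)\big).
$$
The sign in \eqref{boundary} plays no role, since it is negative only when the $\phi_j$ are even. All the terms now depend on the same variable $w=N(\theta)\zeta z$, and changing to this variable we get
$$
b(e^{i\theta})=2n\log N(\theta)+F(\tau(e^{i\theta})),\qquad\tau=(\tau_1,\dots,\tau_m).
$$
Finally, we have
$$
\int F(\tau(e^{i\theta}))\,d\sigma\leq F\Big(\int\tau(e^{i\theta})\,d\sigma\Big)=F(1,\dots,1)=\log B_\Phi(0).
$$
This is trivial if the integrand is $-\infty$ on a set of positive measure, and otherwise it is Jensen's inequality on the convex set $\{F>-\infty\}$. Together with \eqref{mean} it proves the theorem.
\end{proof}

The constant functions $N=2$, for $k=1+\cos\theta$, and $N=4/\pi$, for $k=|\cos\theta|$, satisfy \eqref{mass} for all angles. This gives the inequalities in Theorem \ref{many}. Their optimality is shown in section 4.

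For two weights there is a better choice, namely
\be\label{sum}
N(\theta)=k(\theta-\alpha_1)+k(\theta-\alpha_2),
\ee
provided that this function has no zeros. Indeed, the two integrals in \eqref{mass} then add up to 2, and they are equal because the reflection $\theta\mapsto\alpha_1+\alpha_2-\theta$ interchanges them.

\begin{proof}[Proof of Theorem \ref{main}]
The kernel $B'$ corresponds to $\alpha_1=0$, $\alpha_2=-\pi/2$. In the symmetric case \eqref{sum} becomes $N=|\cos\theta|+|\sin\theta|$. The classical formula
$$
\int_0^{\pi/4}\log\cos u\,du=\frac G2-\frac\pi4\log2
$$
gives
$$
2\int\log N\,d\sigma=\frac8\pi\int_0^{\pi/4}\log(\sqrt2\cos u)\,du=\frac{4G}\pi-\log2=\log C_s.
$$

In the general case we allow any angle $\alpha_1-\alpha_2=2\beta$ with $0<\beta<\pi/2$. With $u=\theta-(\alpha_1+\alpha_2)/2$,
$$
N=2+2\cos\beta\cos u=(1+\sin\beta)\,|1+ce^{iu}|^2,\qquad c=\frac{\cos\beta}{1+\sin\beta}<1.
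$$
Thus $\int\log N\,d\sigma=\log(1+\sin\beta)$, and
\be\label{angle}
B_\Psi(0)\leq(1+\sin\beta)^{2n}B(0).
\ee
For $\beta=\pi/4$ the constant is $(1+1/\sqrt2)^2=C_g$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{volume}]
After a translation, $a=0$, and we may assume that both integrals are finite. The real linear map $z\mapsto(\Re(e^{i\alpha_1}z),\Re(e^{i\alpha_2}z))$ multiplies volume by $(\sin2\beta)^n$. Testing with $f=1$ we therefore get
$$
B_\Psi(0)\geq(\sin2\beta)^n\Big(\int e^{-\phi_1}\int e^{-\phi_2}\Big)^{-1}.
$$
We combine this with \eqref{angle} for $\beta=\pi/6$, where $\sin2\beta/(1+\sin\beta)^2=2/(3\sqrt3)$. In the symmetric case we take $\beta=\pi/4$ and use Theorem \ref{main}.
\end{proof}

\begin{preremark}
The argument in \cite{B2} corresponds to keeping $\tau_j\equiv1$. The two weights then reach the boundary with different scales, and the smaller scale has to be replaced by the larger. This leads to $2\max(|\cos\theta|,|\sin\theta|)$ in place of $|\cos\theta|+|\sin\theta|$, and so to the constant $2C_s$.
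\end{preremark}

\section{Logarithmic Laplace transforms and concavity in the weight}

Let $\phi$ be convex on $\R^n$, and define its logarithmic Laplace transform $\tilde\phi$ by
$$
e^{\tilde\phi(t)}=\int e^{2t\cdot x-\phi(x)}dx.
$$
By \cite[Propositions 3.1 and 3.2]{B2}, the space $A^2(e^{-\phi})$ consists of the functions $f(z)=\int e^{t\cdot z}g(t)dt$ for which
$$
\|f\|^2=(2\pi)^n\int|g|^2e^{\tilde\phi}dt<\infty,
$$
and consequently
\be\label{formula}
B_\phi(0)=(2\pi)^{-n}\int e^{-\tilde\phi(t)}dt.
\ee
No symmetry is involved here. The next proposition is a short consequence of \eqref{formula}.

\begin{prop}\label{concave}
The function $F$ defined in \eqref{F} is concave on $(0,\infty)^m$.
\end{prop}

\begin{proof}
Let $U$ be the interior of the set where all the $\phi_j$ are finite, and put
$$
L(\tau,t)=\log\int_U\exp\Big(2t\cdot x-\sum_j\tau_j\phi_j(x)\Big)dx\in(-\infty,+\infty].
$$
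For fixed $x$ the exponent is linear in $(\tau,t)$, so $L$ is jointly convex by H\"older's inequality. By \eqref{formula},
$$
e^{F(\tau)}=(2\pi)^{-n}\int e^{-L(\tau,t)}dt.
$$
Pr\'ekopa's theorem, \cite{Prekopa}, says that marginals of log-concave functions are log-concave. Hence $F$ is concave.
\end{proof}

Note that we use the concavity only on the circle, where the weights depend on the real part of a single variable $w$. In the interior of the disc no formula like \eqref{formula} is available.

\section{Estimates from below of the constants}

The Bergman kernel at the origin of a simply connected plane domain is $1/(\pi\rho^2)$, where $\rho$ is the conformal radius at the origin, and the kernel of a product domain is the product of the kernels. We need the following values.
$$
\begin{array}{c|c|c|c|c}
\text{domain}&x>-1&x,y>-1&|x|<1&|x|,|y|<1\\ \hline
\rho&2&\sqrt2&4/\pi&\rho_0=8\sqrt\pi/\Gamma(1/4)^2
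\end{array}
$$
The last one comes from the conformal map $q(w)=\rho_0\int_0^w(1+u^4)^{-1/2}du$ onto the square, since the distance to a vertex is
$$
\sqrt2=\rho_0\int_0^1(1-u^4)^{-1/2}du=\rho_0\,\frac{\Gamma(1/4)^2}{4\sqrt{2\pi}}.
$$

We first complete the proof of Theorem \ref{many}. Take $\alpha_j=2\pi j/m$, and let all the $\phi_j$ be the indicator of the orthant $(-1,\infty)^n$, or all the indicator of the cube $(-1,1)^n$. Then $B_\Phi(0)$ equals $(4\pi)^{-n}$ or $(\pi/16)^n$. In both cases $\Psi$ is the indicator of $P_m^n$, where $P_m$ is a regular polygon with at least $m$ sides circumscribed about the unit circle. Therefore $B_\Psi(0)\geq|P_m|^{-n}$, which tends to $\pi^{-n}$ as $m\to\infty$. The resulting quotients $4^n$ and $(16/\pi^2)^n$ are the constants of the theorem.

The same functions give lower bounds in Theorem \ref{main}.

\begin{prop}\label{lower}
If $\phi_1=\phi_2$ is the indicator of $(-1,\infty)^n$, then $B'(0)=2^nB(0)$. If it is the indicator of $(-1,1)^n$, then $B'(0)=\kappa^nB(0)$, where
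$$
\kappa=\frac{\Gamma(1/4)^4}{4\pi^3}=1.3932\ldots
$$
If $\phi_1=\phi_2=\max_i|x_i|^p$, with $p\geq1$ fixed, then as $n\to\infty$
$$
\frac{B'(0)}{B(0)}\geq(1+o(1))\,\frac p{2\pi n}\Big(\frac4\pi\Big)^n.
$$
\end{prop}

\begin{proof}
The first two statements are read off from the table, since $\kappa=(4/(\pi\rho_0))^2$. For the third, put $s=n/p$. Then $\int e^{-\phi_1}=2^n\Gamma(1+s)$, so $B'(0)\geq4^{-n}\Gamma(1+s)^{-2}$. On the cube $(-r,r)^n$ with $r^p=s$ we have $\phi_1+\phi_2\leq2s$. Restricting functions to the tube over this cube, we find
$$
B(0)\leq e^{2s}\Big(\frac\pi{16r^2}\Big)^n=e^{2s}s^{-2s}\Big(\frac\pi{16}\Big)^n.
$$
The claim follows from Stirling's formula.
\end{proof}

The case $p=2$ shows that the factor $2^n$ in the 2-homogeneous case of \cite{B2} cannot be replaced by 1, nor by anything subexponential.

We conjecture that $2$ and $\kappa$ are the best constants in Theorem \ref{main}. As evidence we prove the analogous statement for analytic discs. For a convex domain $\Omega$ containing the origin, let $I(\Omega)$ be the set of derivatives $Z'(0)$ of holomorphic maps $Z:\D\to\Omega$ with $Z(0)=0$. Up to its boundary, this is the Kobayashi indicatrix. For a product of convex plane domains, $1/|I(\Omega)|$ is the Bergman kernel at the origin, and in general it is a lower bound for it, \cite{Blocki}.

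\begin{prop}\label{kob}
Let $K\subset\R^n$ be an open convex set containing the origin. Then
$$
I(K+i\R^n)\subset\sqrt2\;I(K+iK).
$$
If $K=-K$, then $\sqrt2$ may be replaced by $\sqrt\kappa$. Both constants are optimal.
\end{prop}

\begin{proof}
We use convolution, as in the theory of subordinating factor sequences, \cite{Wilf}. Let $Z=\sum_{l\geq1}z_lw^l$ map $\D$ to $K+i\R^n$, and let $g=\sum_{l\geq1}g_lw^l$ be holomorphic in $\D$. For $|w|<r<1$,
$$
W(w):=\frac12\sum_{l\geq1}g_lz_lw^l=\int\Re Z(re^{i\theta})\;g(we^{-i\theta}/r)\,d\sigma .
$$
Since $I(K+iK)$ is invariant under rotations, it is enough to choose $g$ so that $W$ takes values in $K+iK$ and $|g_1|/2$ equals $1/\sqrt2$, respectively $1/\sqrt\kappa$.

In the general case let $g$ be a conformal map onto the quadrant $x,y>-1$, so that $|g_1|=\sqrt2$. As $\Re Z$ has mean value zero,
$$
\Re W(w)=\int\Re Z(re^{i\theta})\big(1+\Re g(we^{-i\theta}/r)\big)\,d\sigma.
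$$
This is an average of points in $K$ against a probability measure, so it lies in $K$. The same holds for $\Im W$.

In the symmetric case let $g(w)=(\pi/2)wq'(w)$, with $q$ the conformal map onto the square. Then $|g_1|/2=\pi\rho_0/4=1/\sqrt\kappa$. By Study's theorem the curves $\theta\mapsto q(se^{i\theta})$, $0<s<1$, are convex, so their real and imaginary parts have total variation at most 4. Since $\partial q(se^{i\theta})/\partial\theta=(2i/\pi)g(se^{i\theta})$, this means that $|\Re g|$ and $|\Im g|$ have mean value at most 1 on each circle. Hence $\Re W$ and $\Im W$ lie in $K$, by symmetry and convexity.

For the orthant and the cube the indicatrices are polydiscs with the radii in the table, which shows optimality.
\end{proof}

We do not know how to pass from this proposition to Bergman kernels, since the inequality between the kernel and the reciprocal volume of the indicatrix goes the wrong way for $K+iK$.

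\section{Tubes over convex bodies and numerical values}

Take $\phi_1=\phi_2=I_K$, where $K$ is a convex body. Corollary \ref{volume} says that the Bergman kernel of the tube over $K$ satisfies
\be\label{bodies}
|K|^2B(a)\geq\Big(\frac2{3\sqrt3}\Big)^n=(0.3849\ldots)^n
\ee
at every interior point $a$ of $K$. The bound in \cite{MR1} is $4^{-n}$, and it is conjectured there that at the barycenter the simplex is extremal. In terms of the $L^1$-Mahler volume of \cite{BMR}, which is $(4\pi)^n|K|^2B(0)$, the base of the lower bound rises from $\pi$ to $8\pi/(3\sqrt3)=4.836\ldots$.

For symmetric $K$ we get $|K|^2B(0)\geq(0.623\ldots)^n$, against Nazarov's $(0.616\ldots)^n$. This particular consequence is not really new. It can be extracted from the 1-homogeneous case in \cite{B2}, by comparing a norm with an indicator as in the proof of Proposition \ref{lower} and then passing to products $K\times\dots\times K$. B\l ocki, \cite{Blocki}, conjectured the bound $(\pi/4)^n=(0.785\ldots)^n$, which is attained by the cube and has been proved for $n=2$ in \cite{MR2}. The constant $\kappa$ in Theorem \ref{main} would give $(0.717\ldots)^n$.

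It is natural to compare with what the Mahler inequalities give directly. Bounding $2t\cdot x$ by its maximum over $K$ in \eqref{formula}, we get
$$
|K|^2B(0)\geq(4\pi)^{-n}\,n!\,|K||K^\circ|,
$$
where $K^\circ$ is the polar body. With the sharp inequalities of \cite{O1} and \cite{O2} this leads to the bases $1/\pi=0.318\ldots$ for symmetric bodies and $e/(4\pi)=0.216\ldots$ in general. Both are smaller than ours.

In the other direction, if $K$ has its barycenter at the origin, then $n!\,|K||K^\circ|\geq\pi^n|K|^2B(0)$; see \cite{MR1}. Combined with \eqref{bodies}, this gives the Bourgain--Milman inequality in the form
$$
n!\,|K||K^\circ|\geq\Big(\frac{2\pi}{3\sqrt3}\Big)^n=(1.209\ldots)^n .
$$
Earlier versions of Nazarov's method gave the base $\pi/4$ for such bodies, or $\pi^3/32=0.968\ldots$ after symmetrization. The new value is still below the base $\pi/2$ that follows from Kuperberg's theorem, \cite{Kuperberg}, and below the sharp base $e$. The gain of the present paper is thus for Bergman kernels, and not for the volume product.

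\end{document}
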